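\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\tikzset{
 over/.style={preaction={draw=white,line width=4pt}},
 bundle/.style={preaction={draw=white,line width=6.5pt},line width=2.5pt},
 twist/.style={draw,fill=white,inner sep=2pt}}
\newcommand{\earc}[4]{arc[start angle=#1,end angle=#2,x radius=#3,y radius=#4]}

\title{A short proof that four local moves generate Kirby calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Martelli's theorem that finitely many local moves relate all surgery presentations of a closed oriented 3-manifold. The proof is an induction whose step uses one auxiliary circle. It shows that one of Martelli's five moves can be omitted, and that blow-ups and blow-downs with at most four strands suffice.
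\end{abstract}

\maketitle

A \emph{framed link} $L$ in the oriented sphere $S^3$ is a link with a chosen parallel curve for each component, considered up to isotopy. The \emph{framing} of a component is its linking number with its parallel. \emph{Surgery} on $L$ replaces a tubular neighborhood of each component by a solid torus in which the parallel bounds a disc. Every closed connected oriented 3-manifold arises in this way \cite{Li, Wa}. We recall two operations on $L$ that preserve this manifold; see \cite[Chapter 5]{GS}. In both, $K$ is a component bounding a disc $D$, whose interior is crossed transversely by $n\geqslant 0$ strands of $L$.

Suppose that $K$ has framing $\varepsilon=\pm1$. Surgery on $K$ alone gives $S^3$ again, and the \emph{blow-down} of $L$ along $K$ is the framed link $L\setminus K$ as it sits in this new sphere. To draw it, erase $K$ and give the $n$ framed strands a full twist of sign $-\varepsilon$, right-handed twists being positive. We call this move $B_n$, for either sign. Its inverse is a \emph{blow-up} of sign $\varepsilon$.

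Suppose instead that $K$ has framing $0$. A slightly larger disc $D^+\supset D$ is then bounded by the parallel of $K$. Join another component $J$ to $\partial D^+$ by a band that meets $L\cup D^+$ only at its two ends, and replace $J$ by its band sum with $\partial D^+$. We call this \emph{handle-slide} $S_n$. It takes place in a ball around $D^+$ and the band, where it always looks as in Fig.~\ref{moves:fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,font=\small]
 \begin{scope}
  \draw[red] (.6,0) \earc{0}{180}{.6}{.2};
  \foreach \x in {-.3,0,.3} {\draw[over] (\x,-1)--(\x,1);}
  \draw[red,over] (-.6,0) \earc{180}{360}{.6}{.2};
  \node at (-.8,0) {$\varepsilon$};
  \draw[->] (.9,0)--node[above]{$B_n$}(1.6,0);
 \end{scope}
 \begin{scope}[xshift=2.4cm]
  \foreach \x in {-.3,0,.3} {\draw (\x,-1)--(\x,1);}
  \node[twist,minimum width=1cm] at (0,0) {$-\varepsilon$};
 \end{scope}
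 \begin{scope}[xshift=5.6cm]
  \draw[red] (.6,0) \earc{0}{180}{.6}{.2};
  \foreach \x in {-.3,0,.3,1.3} {\draw[over] (\x,-1)--(\x,1);}
  \draw[red,over] (-.6,0) \earc{180}{360}{.6}{.2};
  \node at (-.78,0) {$0$};
  \draw[->] (1.7,0)--node[above]{$S_n$}(2.4,0);
 \end{scope}
 \begin{scope}[xshift=9.3cm]
  \draw (-1,0) \earc{180}{13}{1}{.5} -| (1.3,1);
  \draw[red] (.6,0) \earc{0}{180}{.6}{.2};
  \foreach \x in {-.3,0,.3} {\draw[over] (\x,-1)--(\x,1);}
  \draw[red,over] (-.6,0) \earc{180}{360}{.6}{.2};
  \draw[over] (-1,0) \earc{180}{347}{1}{.5} -| (1.3,-1);
  \node at (-.78,0) {$0$};
 \end{scope}
\end{tikzpicture}
\caption{The moves $B_n$ and $S_n$, drawn for $n=3$. The arcs carry the blackboard framing, and a box is a full twist of framed strands.}
\label{moves:fig}
\end{figure}

Each of these moves is \emph{local}: it exchanges two fixed framed tangles in a ball. Building on Kirby's theorem \cite{Ki}, Fenn and Rourke \cite{FR} proved that two framed links give the same oriented 3-manifold if and only if they are related by the moves $B_n$, $n\geqslant 0$, and their inverses. Martelli \cite{Ma} deduced that the five moves $B_0,B_1,B_2,S_2,S_3$ are enough. (The last two are called 2- and 3-cable engulfing in \cite{LH}.) We prove his theorem without using $S_2$.

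\begin{teo}\label{main:teo}
Two framed links in $S^3$ that give the same oriented 3-manifold by surgery are related by the moves $B_0,B_1,B_2,S_3$ and their inverses.
\end{teo}

Like Martelli, we start from the Fenn--Rourke theorem, and we borrow his idea of preparing a blow-down by slides over a $0$-framed circle. He builds a chain of $2(n-1)$ auxiliary circles, spreads the strands along it, and follows them through a sequence of diagrams as the chain is removed. Here one blow-up makes $K$ itself the $0$-framed circle, so there is no chain. Nor do we need to follow the strands, because of a standard observation.

\begin{lemma}\label{red:lemma}
Let $K$ be a $\pm1$-framed unknotted component of $L$. Color $K$ red and the other components black. Apply any sequence of blow-ups creating red components, blow-downs of red components, and handle-slides of black components over red ones. If the final link $L^*$ has no red component, it is isotopic to the blow-down of $L$ along $K$.
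\end{lemma}
\begin{proof}
At each stage consider the oriented manifold obtained by surgery on the red components, with the black framed link inside it. Blow-ups and blow-downs preserve this pair by definition, and a slide is an isotopy of the black link across a meridian disc of a surgery torus. Hence an orientation-preserving diffeomorphism of $S^3$ takes the blow-down of $L$ to $L^*$. On a ball containing the link, it agrees with the result of an ambient isotopy, by the disc theorem \cite[Chapter 8, \S3]{Hi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:teo}]
By the Fenn--Rourke theorem and induction, it is enough to obtain $B_n$, for $n\geqslant3$, from $B_{n-1}$, $S_3$, $B_1$ and $B_2$. Let $K$ be an unknot of framing $\varepsilon=\pm1$ around $n$ strands. We remove it in three steps.

\smallskip
\emph{Blow up.} Draw the strands vertically, with a bundle $X$ of $n-2$ of them on the left and the remaining pair on the right. Let $k$ be the left half of $K$. Tilt $K$ about its left-to-right diameter, so that $k\cup X$ is a braid in which $k$ makes one turn around $X$, as in Fig.~\ref{proof:fig}(a). The two directions of tilt give the two signs for this turn, and we choose the sign $\varepsilon$.

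A full twist of $k\cup X$ consists of one turn of $k$ around $X$, together with full twists of $k$ and of $X$ separately. So a blow-up of sign $-\varepsilon$ on these $n-1$ strands straightens $k$ and changes the framing of $K$ to $0$. The new circle $U$ has framing $-\varepsilon$ and forms a Hopf link with $K$, as in Fig.~\ref{proof:fig}(b). The two circles bound discs $D_U$ and $D_K$ meeting in one arc. The disc $D_U$ is crossed by $K$ and $X$. The disc $D_K$ is crossed by just three strands: $U$ and the pair on the right.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,font=\small]
 \begin{scope}
  \draw[red] (1.3,0) \earc{0}{180}{1.3}{.6};
  \draw[bundle] (-.7,-1.2)--(-.7,1.3);
  \foreach \x in {.65,.95} {\draw[over] (\x,-1.2)--(\x,1.3);}
  \draw[red,over] (-1.3,0) \earc{180}{360}{1.3}{.6};
  \node at (-1,-1.05) {$X$};
  \node at (-1.5,0) {$k$};
  \node at (0,-.85) {$K$};
  \node at (0,.82) {$-1$};
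  \node at (0,-1.6) {(a)};
  \draw[->] (1.7,0)--node[above]{$B_{n-1}^{-1}$}(2.6,0);
 \end{scope}
 \begin{scope}[xshift=4.4cm]
  \draw[red] (.35,0) \earc{0}{180}{.7}{.2};
  \draw[red,over] (0,-.4)--(0,.6) \earc{90}{0}{1.3}{.6};
  \draw[bundle] (-.7,-1.2)--(-.7,1.3);
  \foreach \x in {.65,.95} {\draw[over] (\x,-1.2)--(\x,1.3);}
  \draw[red,over] (-1.05,0) \earc{180}{360}{.7}{.2};
  \draw[red,over] (0,-.4)--(0,-.6) \earc{270}{360}{1.3}{.6};
  \node[twist] at (-.7,.85) {$+1$};
  \node at (-1,-1.05) {$X$};
  \node at (-1.2,-.28) {$U$};
  \node at (-1.25,.28) {$+1$};
  \node at (.2,-.85) {$K$};
  \node at (.2,.82) {$0$};
  \node at (0,-1.6) {(b)};
 \end{scope}
 \begin{scope}[xshift=8.5cm]
  \draw[red,fill=black!5] (0,0) circle[radius=1.2];
  \draw[gray] (.1,0)--(1.2,0);
  \draw[dashed] (-.8,0)--(.1,0);
  \fill (-.8,0) circle[radius=.05];
  \fill (-.55,.7) circle[radius=.05];
  \fill (-.55,-.7) circle[radius=.05];
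  \fill[red] (.45,0) circle[radius=.05];
  \draw[fill=white] (.1,0) circle[radius=.05];
  \node at (-.8,-.27) {$p$};
  \node at (.08,-.27) {$q$};
  \node at (.5,-.27) {$K$};
  \node at (-.35,.22) {$\beta$};
  \node at (.8,.18) {$\alpha$};
  \node at (1.1,.95) {$U$};
  \node at (0,-1.6) {(c)};
 \end{scope}
\end{tikzpicture}
\caption{(a), (b) The blow-up, drawn for $\varepsilon=-1$; for $\varepsilon=+1$ take the mirror image. The thick line stands for $n-2$ strands. (c) The disc $D_U$, with the arc $\beta$ that guides a slide.}
\label{proof:fig}
\end{figure}

\smallskip
\emph{Slide.} A small enlargement $D_K^+$ of $D_K$ meets $D_U$ in an arc $\alpha$, which runs from $U$ to the only point $q$ of $\partial D_K^+\cap D_U$. Let $p$ be a point where a strand other than $K$ crosses $D_U$. Since $\alpha$ does not separate $D_U$, we can join $p$ to $q$ by an arc $\beta\subset D_U$ whose interior misses $\alpha$ and the link; see Fig.~\ref{proof:fig}(c). Thicken $\beta$ to a thin band perpendicular to $D_U$, and slide the strand over $K$ along this band. This is a move $S_3$. The band sum deletes the short arcs through $p$ and $q$ and inserts two arcs that miss $D_U$. Thus $D_U$ loses a strand, while $D_K$ keeps the same three. We do this $n-2$ times, after which only $K$ crosses $D_U$.

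\smallskip
\emph{Blow down.} Remove $U$ by $B_1$. Now $K$ has framing $\varepsilon$ again and encircles two strands, so we can remove it by $B_2$.

\smallskip
By Lemma~\ref{red:lemma}, with $K$ and $U$ red, the result is the blow-down of the original link along $K$.
\end{proof}

Martelli also showed that the moves $B_n$ with $n\leqslant5$ suffice. The blow-up above lowers this bound by one. The rest of the argument follows \cite{Ma}, and uses the description from \cite{FR} of a slide over a $\pm1$-framed unknot.

\begin{cor}
Two framed links in $S^3$ that give the same oriented 3-manifold by surgery are related by blow-ups and blow-downs with at most four strands.
\end{cor}
\begin{proof}
By Theorem~\ref{main:teo} we only have to realize a move $S_3$ over a $0$-framed unknot $K$. Draw it as in Fig.~\ref{moves:fig}, with the band on the right. Make the blow-up of Fig.~\ref{proof:fig}, taking for $X$ the leftmost strand; this is a move $B_2^{-1}$. Now $K$ has framing $+1$, and its disc misses the band and is still crossed by three strands, one of which is $U$.

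Slide over $K$ along the given band. The parallel of $K$ crosses the disc of $K$ once, so after the slide $K$ encircles four strands. By Lemma~\ref{red:lemma}, the links before and after the slide have the same blow-down along $K$. The slide is therefore a move $B_3$ followed by a move $B_4^{-1}$.

Finally, $U$ encircles $X$, $K$ and the slid strand, and we remove it by $B_3$. This restores $K$ and its parallel and does not touch the band, so the net effect is the given move $S_3$.
\end{proof}

\end{document}
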